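\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\MAc}{\mathrm{MA}_{\mathrm{ctbl}}}

\begin{document}

\title{Short proofs in polychromatic Ramsey theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Palumbo's theorem on rainbow Ramsey ultrafilters: they are always nowhere dense, while under Martin's Axiom they need not be rapid, need not be discrete, and do not include all weakly selective ultrafilters. The hardest part, the example which is not discrete, is reduced to a one-point extension property in a maximal topology on the rationals. Martin's Axiom is needed only for countable partial orders, and every member of this example contains a nonempty set without isolated points. We also shorten the proofs that the rainbow Ramsey theorem holds in the basic Cohen model and that it fails for infinite exponents.
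\end{abstract}

\maketitle

\section{Introduction}

This article gives simpler proofs of results of Palumbo \cite{Pal} on the strength of the rainbow Ramsey theorem. A coloring $\chi$ of $[X]^2$ is \emph{$2$-bounded} if no color is used more than twice, and $Y\subseteq X$ is \emph{polychromatic} if $\chi$ is injective on $[Y]^2$. The rainbow Ramsey theorem says that when $X$ is infinite, every $2$-bounded coloring has an infinite polychromatic set. Galvin derived it from Ramsey's theorem: number the pairs of each color by $0$ and $1$, and take a set which is monochromatic for the numbering.

Most of \cite{Pal} is devoted to ultrafilters which contain a polychromatic set for every $2$-bounded coloring, and to their position among the familiar special ultrafilters. We regard that comparison as the main theorem of \cite{Pal}, and state it as Theorem \ref{main}. Balderas, Chodounsk\'y and Guzm\'an \cite{BCG} have since obtained such ultrafilters by forcing with well-founded trees, but we know of no later proof of the comparison itself. Palumbo also showed that the rainbow Ramsey theorem holds in the basic Cohen model. Banerjee, Gopaulsingh and Moln\'ar \cite{BGM} extended this to all finite exponents and bounds, and Venkataramani \cite{Ven} gave a related criterion for permutation models.

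In section \ref{UF} we prove all four parts of Theorem \ref{main}. The largest saving is in the construction of an ultrafilter which is not discrete. The proof in \cite{Pal} first passes to a normal set. It then introduces a polychromatic version of the Cantor--Bendixson rank, and controls that rank by two recursively defined bounds and an argument which deletes levels from trees. We use none of this. Instead we refine the topology of $\Q$ as far as possible without isolating a point. The points which obstruct the extension of a finite approximation then lie, locally, in finitely many discrete sets, and are easily avoided.

For the ultrafilter which is not rapid, the ideal of sets of polylogarithmic growth and one averaging argument replace normal sets and a hierarchy of growth functions. For nowhere density, one explicit coloring replaces a recursive choice of intervals and a separate reduction to injective maps. The weakly selective example was already short, and we keep its main idea. In sections \ref{AC} and \ref{IE} we treat the Cohen model and infinite exponents. We do not revisit the brief proof in \cite{Pal} that ZF does not prove the rainbow Ramsey theorem, or the results there on cardinal characteristics.

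Several of our tools are borrowed. Proposition \ref{basic} is a form of the pigeonhole argument of Csima and Mileti \cite{CM}, which also underlies \cite{Pal}. Proposition \ref{greedy} is a relative version of the cubic bound for the finite rainbow Ramsey theorem \cite{AGHH}. Maximal topologies go back to Hewitt \cite{Hew}, and the properties we need are known (see van Douwen \cite{vD2}); we include their proof. Our use of them is in the spirit of the Galvin--Glazer proof of Hindman's theorem. Ultrafilters on $\Q$ generated by sets without isolated points were constructed, with no reference to colorings, in \cite{vD1} and \cite{CH}.

\section{Polychromatic sets and special ultrafilters}\label{UF}

We begin with the classes to be compared. The first is due to Palumbo, and the last two to Baumgartner \cite{Bau}.

\begin{defn}
A nonprincipal ultrafilter $\cU$ on $\omega$ is
\begin{enumerate}
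\item \emph{rainbow Ramsey} if it contains a polychromatic set for each $2$-bounded $\chi:[\omega]^2\to\omega$;
\item \emph{weakly selective} if for each partition $\langle P_n:n\in\omega\rangle$ of $\omega$ it contains either some $P_n$ or a set which meets every $P_n$ in a finite set;
\item \emph{rapid} if each $f:\omega\to\omega$ is eventually dominated by the increasing enumeration of some member of $\cU$;
\item \emph{nowhere dense}, respectively \emph{discrete}, if each $f:\omega\to\Q$ maps some member of $\cU$ onto a nowhere dense, respectively discrete, set.
\end{enumerate}
\end{defn}

We transfer ultrafilters between countably infinite sets by bijections when convenient. Write $\cc=2^\omega$. By $\MAc$ we mean Martin's Axiom for countable partial orders: given fewer than $\cc$ dense subsets of such an order, some filter meets them all. In \cite{Pal} the following is proved with the full Martin's Axiom in place of $\MAc$.

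\begin{thm}\label{main}\leavevmode
\begin{enumerate}
\item[(a)] Under $\MAc$, some rainbow Ramsey ultrafilter is not rapid.
\item[(b)] Under $\MAc$, some weakly selective ultrafilter is not rainbow Ramsey.
\item[(c)] In ZFC, all rainbow Ramsey ultrafilters are nowhere dense.
\item[(d)] Under $\MAc$, some rainbow Ramsey ultrafilter is not discrete.
\end{enumerate}
\end{thm}

We need two elementary tools. Given a $2$-bounded coloring $\chi$ and distinct points $u,v$, put
$$C(u,v)=\{z\notin\{u,v\}:\chi(u,z)=\chi(v,z)\}.$$
Put also $C(u,u)=\varnothing$ and $C(X)=\bigcup_{u,v\in X}C(u,v)$. A polychromatic set $X$ is disjoint from $C(X)$, and for any $X$ and $y$ we have
$$C(X\cup\{y\})=C(X)\cup\bigcup_{u\in X}C(u,y).$$

\begin{prop}\label{basic}\leavevmode
\begin{enumerate}
\item For fixed $u$, the sets $C(u,v)$ are pairwise disjoint. In particular a given ultrafilter contains $C(u,v)$ for at most one $v$.
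\item If $X$ is polychromatic of finite size $s$, then $X\cup\{z\}$ is polychromatic for all but at most $\binom s2$ points $z\notin C(X)$.
\end{enumerate}
\end{prop}

\begin{proof}
If $z\in C(u,v)\cap C(u,v')$ with $v\neq v'$, then $\{u,z\}$, $\{v,z\}$, $\{v',z\}$ are three pairs of the same color. This proves (1). If $z\notin C(X)$ and $X\cup\{z\}$ is not polychromatic, then $z\notin X$ and some pair from $X$ shares its color with a pair $\{u,z\}$, $u\in X$. Each pair from $X$ accounts for at most one such $z$, which proves (2).
\end{proof}

The second tool is the usual recursion of length $\cc$. Our ideals are proper and contain all finite sets.

\begin{lemma}\label{recursion}
Let $\cI$ be an ideal on a countable set $\Omega$, and let $\cD_\alpha\subseteq\mathcal{P}(\Omega)$ for $\alpha<\cc$. Suppose that whenever $\cV$ is an ultrafilter disjoint from $\cI$ and $\cS\subseteq\cV$ has size less than $\cc$, each $\cD_\alpha$ has a member $B$ with $B\cap S\notin\cI$ for all $S\in\cS$. Then some ultrafilter disjoint from $\cI$ meets every $\cD_\alpha$.
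\end{lemma}

\begin{proof}
A family with no finite intersection in $\cI$ extends to an ultrafilter disjoint from $\cI$, since we may adjoin the complements of all members of $\cI$. Choose $B_\alpha\in\cD_\alpha$ recursively so that the chosen sets form such a family. At stage $\alpha$, apply the hypothesis to the set $\cS$ consisting of $\Omega$ and the finite intersections of the earlier choices. At the end, extend the whole family to an ultrafilter disjoint from $\cI$.
\end{proof}

\subsection{A rainbow Ramsey ultrafilter which is not rapid}

Let $\cI$ consist of those $A\subseteq\omega$ for which there is a $k$ such that
$$|A\cap[0,2^n)|\leq n^k\quad\text{for all }n\geq2.$$
This is an ideal. If the enumeration of $A$ eventually dominates $n\mapsto2^n$, then $|A\cap[0,2^n)|\leq n$ for all large $n$, and so $A\in\cI$. Thus no ultrafilter disjoint from $\cI$ is rapid. There are $\cc$ many $2$-bounded colorings, so Lemma \ref{recursion} reduces Theorem \ref{main}(a) to the following.

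\begin{lemma}\label{rapidstep}
Assume $\MAc$. Let $\cV$ be an ultrafilter disjoint from $\cI$, let $\cS\subseteq\cV$ have size less than $\cc$, and let $\chi$ be $2$-bounded. Then some polychromatic $B$ satisfies $B\cap S\notin\cI$ for all $S\in\cS$.
\end{lemma}

Fix $\cV$ and $\chi$. Call $X$ \emph{safe} if it is finite and polychromatic and $C(X)\notin\cV$. The empty set is safe.

\begin{prop}\label{greedy}
Let $X$ be safe, let $t=|X|+m$, and let $Z$ be a finite set disjoint from $C(X)$ with $|Z|\geq t^3$. Then $X$ can be enlarged to a safe set by adding $m$ new points from $Z$.
\end{prop}

\begin{proof}
We move points from $Z$ to $X$ one at a time, keeping $X$ safe and $Z$ disjoint from $C(X)$. Suppose that at present $|X|=s<t$. Discard from $Z$ every $z$ such that $z\in X$, or $X\cup\{z\}$ is not polychromatic, or $C(u,z)\in\cV$ for some $u\in X$. By Proposition \ref{basic} we lose at most $2s+\binom s2$ points. Now $X\cup\{y\}$ is safe for every $y\in Z$, and Proposition \ref{basic}(1) gives
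$$\sum_{y\in Z}\sum_{u\in X}|C(u,y)\cap Z|\leq s|Z|.$$
So for some $y\in Z$, at most $s$ points of $Z$ lie in $\bigcup_{u\in X}C(u,y)$. Discard these points and move $y$ to $X$. The whole round uses at most $3s+\binom s2+1\leq(s+1)^2\leq t^2$ points of $Z$. Hence $t^3$ points suffice for $m\leq t$ rounds.
\end{proof}

\begin{proof}[Proof of Lemma \ref{rapidstep}]
Order the safe sets by reverse inclusion. For $S\in\cS$ and $k\in\omega$, consider the safe sets $X$ such that $|X\cap S\cap[0,2^n)|>n^k$ for some $n\geq2$. These are dense. Indeed, if $X$ is safe then $S\setminus C(X)$ is in $\cV$ and hence not in $\cI$. So for some $n\geq 2$ it has at least $(|X|+n^k+1)^3$ elements below $2^n$, and Proposition \ref{greedy} applies with $m=n^k+1$. Let $B$ be the union of a filter meeting all these dense sets.
\end{proof}

\subsection{A weakly selective ultrafilter with no polychromatic member}

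To prove Theorem \ref{main}(b) we follow \cite{Pal} and work on $\Omega=[\omega]^2$, whose subsets we view as graphs. The graphs with cliques of bounded size form an ideal $\cI$, by the finite Ramsey theorem. Write $ab$ for the edge $\{a,b\}$. For each $a<b<c$ give $\{ab,ac\}$ and $\{ac,bc\}$ a common color, and allow no other repetitions. This coloring of $[\Omega]^2$ is $2$-bounded, and its polychromatic sets contain no triangle. So no ultrafilter disjoint from $\cI$ is rainbow Ramsey.

We apply Lemma \ref{recursion} with one family $\cD_\alpha$ for each partition $\langle P_n:n\in\omega\rangle$ of $\Omega$. It consists of the pieces $P_n$ and the sets which meet every piece in a finite set. Let $\cV$ and $\cS$ be as in that lemma. If some $P_n$ is in $\cV$, take $B=P_n$.

Otherwise consider the finite sequences $\langle F_i:i<n\rangle$ of finite sets $F_i\subseteq P_i$, ordered by end extension. For $S\in\cS$ and $k\in\omega$, the sequences for which $S\cap\bigcup_iF_i$ contains a clique on $k$ vertices are dense. This is because $S\setminus\bigcup_{i<n}P_i$ belongs to $\cV$ and so contains such a clique, whose edges can be distributed among finitely many new terms. Use $\MAc$ to meet these dense sets, and let $B$ be the union of the resulting $F_i$. Each $B\cap P_i$ is finite, and $B\cap S\notin\cI$ for all $S\in\cS$. Lemma \ref{recursion} now gives a weakly selective ultrafilter disjoint from $\cI$.

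\subsection{Every rainbow Ramsey ultrafilter is nowhere dense}

Let $T=([\omega]^2)^\omega$, with the product of the discrete topologies. This is a copy of the Baire space and hence of the irrationals, in which $\Q+\sqrt2$ is dense. So we may regard $\Q$ as a dense subspace of $T$. A subset of $\Q$ which is nowhere dense in $T$ is then nowhere dense in $\Q$, and Theorem \ref{main}(c) follows from the next lemma.

\begin{lemma}
For each $f:\omega\to T$ there is a $2$-bounded coloring of $[\omega]^2$ such that $f[A]$ is nowhere dense whenever $A$ is polychromatic.
\end{lemma}

\begin{proof}
For $r\in T$, let $M(r)$ be the set of those terms of $r$ which are disjoint from all earlier terms. Give $\{u,z\}$ and $\{v,z\}$ a common color when $u,v<z$ and $\{u,v\}\in M(f(z))$, and allow no other repetitions. The members of $M(f(z))$ are pairwise disjoint, so this coloring is $2$-bounded.

Let $A$ be polychromatic; we may assume it is infinite. Given a finite sequence $s$ of pairs, pick distinct $u,v\in A$ which occur in no term of $s$, and let $t$ be $s$ followed by $\{u,v\}$. If $f(z)$ extends $t$ then $\{u,v\}\in M(f(z))$, which is impossible for $z\in A$ above $u$ and $v$. So only finitely many members of $f[A]$ extend $t$, and none extends a suitable longer sequence.
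\end{proof}

\subsection{A rainbow Ramsey ultrafilter with no discrete member}

Call a space \emph{crowded} if it has no isolated points. All topologies in this subsection are topologies on $\Q$ which refine the usual one. If such a topology is crowded then its nonempty open sets are infinite. Our ultrafilter will be generated by the punctured neighborhoods of $0$ in a topology of the following classical kind \cite{Hew,vD2}.

\begin{prop}\label{maximal}
Every crowded topology has a crowded refinement $\sigma$ in which
\begin{enumerate}
\item discrete sets have no limit points;
\item if $x$ is a limit point of $A$, then $A\cup\{x\}$ is a neighborhood of $x$.
\end{enumerate}
Consequently $\cU_x=\{A\subseteq\Q:x\text{ is a $\sigma$-limit point of }A\}$ is a nonprincipal ultrafilter for each $x$.
\end{prop}

\begin{proof}
The union of a chain of crowded topologies is a base containing no singleton. So by Zorn's lemma there is a maximal crowded refinement $\sigma$. Every crowded subspace $K$ of $(\Q,\sigma)$ is open, because adjoining the sets $W\cap K$, $W\in\sigma$, to $\sigma$ gives a base containing no singleton.

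Let $D$ be discrete. It contains no nonempty open set, so $\Q\setminus D$ is dense, hence crowded, hence open. Thus $D$ is closed and discrete, which is (1). For (2), let $D$ be the set of isolated points of $A\cup\{x\}$. It is discrete and does not contain $x$. By (1) the set $(A\cup\{x\})\setminus D$ is crowded, and so it is open.

By (2), $\cU_x$ is the filter generated by the punctured neighborhoods of $x$. It contains no finite set, and it is an ultrafilter because $x$ is a limit point of any given set or of its complement.
\end{proof}

The main step is to make one polychromatic set a neighborhood of $0$.

\begin{lemma}\label{crowdedstep}
Assume $\MAc$. Let $\tau$ be a crowded topology with a base of size less than $\cc$, and let $\chi:[\Q]^2\to\omega$ be $2$-bounded. Then there is a polychromatic set $B$ with $0\in B$ such that $\tau\cup\{B\}$ generates a crowded topology.
\end{lemma}

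Theorem \ref{main}(d) follows from this. List the $2$-bounded colorings of $[\Q]^2$ as $\langle\chi_\alpha:\alpha<\cc\rangle$. For $\alpha\leq\cc$ let $\tau_\alpha$ be generated by the rational intervals and the sets $B_\beta$, $\beta<\alpha$, where $B_\beta$ is given by the lemma for $\tau_\beta$ and $\chi_\beta$. Each $\tau_\alpha$ has a base of size at most $|\alpha|+\omega$. It is crowded at limit stages too, since a basic open set involves only finitely many $B_\beta$.

Apply Proposition \ref{maximal} to $\tau_\cc$. The ultrafilter $\cU_0$ contains every $B_\alpha$, so it is rainbow Ramsey. Each of its members contains a nonempty $\sigma$-open set, which is crowded in $\sigma$ and therefore in the usual topology. So no member of $\cU_0$ is discrete, or even scattered, in the usual topology.

It remains to prove the lemma. Fix $\tau$ and $\chi$, and let $\sigma$ refine $\tau$ as in Proposition \ref{maximal}. Topological terms now refer to $\sigma$. Call $X$ \emph{good} if it is finite and polychromatic and no point of $X$ is a limit point of $C(X)$. The set $\{0\}$ is good.

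\begin{prop}\label{extend}
If $X$ is good and $W$ is an open set meeting $X$, then $X\cup\{y\}$ is good for some $y\in W\setminus X$.
\end{prop}

\begin{proof}
Take $x\in W\cap X$. As $x$ is not in the closure of $C(X)$, we may shrink $W$ around $x$ so that it misses $C(X)$. Then no $y\in W$ is a member or a limit point of $C(X)$. So for $y\in W\setminus X$ there are only three ways in which $X\cup\{y\}$ can fail to be good:
\begin{enumerate}
\item[(i)] $X\cup\{y\}$ is not polychromatic;
\item[(ii)] $C(u,y)\in\cU_w$ for some $u,w\in X$;
\item[(iii)] $y$ belongs to $D_u=\{v:C(u,v)\in\cU_v\}$ for some $u\in X$.
\end{enumerate}
By Proposition \ref{basic}, (i) and (ii) exclude only finitely many $y$.

Each $D_u$ is discrete. Indeed, for $v\in D_u$ the interior $N_v$ of $C(u,v)\cup\{v\}$ contains $v$. For distinct $v,v'\in D_u$, Proposition \ref{basic}(1) gives $N_v\cap N_{v'}\subseteq\{v,v'\}$. A finite open set is empty, so the $N_v$ are pairwise disjoint.

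By Proposition \ref{maximal}(1), then, $x$ is not a limit point of the set of excluded $y$. Since $x$ is a limit point of $W\setminus X$, some $y\in W\setminus X$ is not excluded.
\end{proof}

\begin{proof}[Proof of Lemma \ref{crowdedstep}]
Order the good sets containing $0$ by reverse inclusion. For each $W$ in the given base of $\tau$, consider the conditions $X$ such that either $|X\cap W|\geq2$ or no extension of $X$ meets $W$. These are dense by Proposition \ref{extend}. Let $B$ be the union of a filter meeting all these dense sets. Then $B$ is polychromatic, $0\in B$, and no $B\cap W$ is a singleton. So $\tau\cup\{B\}$ generates a crowded topology.
\end{proof}

This completes the proof of Theorem \ref{main}.

\section{Polychromatic sets and the basic Cohen model}\label{AC}

Add Cohen reals $x_i\in2^\omega$, $i\in\omega$, to $L$. The set $A=\{x_i:i\in\omega\}$ is dense in $2^\omega$, and $N=L(A)$ is the basic Cohen model. For finite $F\subseteq A$, call a set \emph{$F$-definable} if it is definable in $N$ from ordinals, $A$ and members of $F$. As with ordinal definability, this notion is itself expressible in $N$ from $A$ and $F$. (Over another ground model of ZFC, allow a predicate for that model, and its elements as parameters.) We use two standard facts, which go back to Halpern and L\'evy \cite{HL}.
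\begin{enumerate}
\item[(N1)] Each member of $N$ is $F$-definable for some $F$. For fixed $F$, a set in $N$ all of whose members are $F$-definable is well-orderable in $N$.
\item[(N2)] If $D\subseteq A$ is $F$-definable and $a\in D\setminus F$, then $A\cap U\subseteq D$ for some basic neighborhood $U$ of $a$. In particular $D$ is infinite.
\end{enumerate}
To recall why (N2) holds, let $a=x_i$ and let $p$ in the generic filter force that $x_i$ satisfies the definition of $D$. Choose $U$ so small that its members extend the $i$th coordinate of $p$, and so that it omits $F$ and the other reals mentioned by $p$. For $x_j\in U$, transposing $i$ and $j$ turns $p$ into a condition in the generic filter which forces that $x_j$ satisfies the same definition.

Blass \cite{Bla} showed that Ramsey's theorem fails in $N$. Indeed, by (N2) an infinite subset of $A$ in $N$ has pairs which first differ at an even coordinate and pairs which first differ at an odd one. So the next theorem shows that the rainbow Ramsey theorem does not imply Ramsey's theorem over ZF. As in \cite{Pal} we find a copy of part of $A$ in the given set and vary one Cohen real, but we avoid the theory of least supports.

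\begin{thm}[Palumbo]
In $N$, every $2$-bounded coloring $\chi$ of the pairs from an infinite set $X$ has an infinite polychromatic set.
\end{thm}

\begin{proof}
If $X$ is well-orderable, Galvin's argument needs no choice. Otherwise choose $F$ so that $X$ and $\chi$ are $F$-definable. By (N1) some $x\in X$ is not $F$-definable, but becomes so when finitely many points are added to $F$. Adding them one at a time, we may assume that $x$ is not $F$-definable but is $(F\cup\{a\})$-definable. Then $x=g(a)$ for an $F$-definable function $g$ on $A$. The set
$$D=\{b\in A:g(b)\in X\text{ and $g(b)$ is not $F$-definable}\}$$
is $F$-definable, contains $a$ and is disjoint from $F$. By (N2) it is infinite.

The function $g$ is injective on $D$. For if $g(b)=g(c)$ with $b,c\in D$ distinct, then (N2) over $F\cup\{b\}$ shows that $g$ has constant value $g(b)$ on $A\cap U$ for some basic neighborhood $U$ of $c$. This would make $g(b)$ an $F$-definable set.

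Finally, $g[D]$ is polychromatic. Suppose that distinct pairs $\{b,c\}$ and $\{d,e\}$ from $D$ have images of the same color, with $e\notin\{b,c\}$. By (N2) over $F\cup\{b,c,d\}$, the pair $\{g(d),g(e')\}$ has that color for infinitely many $e'\in D\setminus\{d\}$. This contradicts $2$-boundedness.
\end{proof}

\section{Polychromatic sets and infinite exponents}\label{IE}

We return to ZFC. The following result of Palumbo and Tserunyan is proved in \cite{Pal} by building an injection which sends each countably infinite set to a proper subset, using a transfinite recursion and a maximal almost disjoint family. The familiar device of choosing representatives modulo finite sets gives it directly.

\begin{thm}
For each infinite cardinal $\kappa$ there is a $2$-bounded coloring of $[\kappa]^\omega$ which is not injective on $[X]^\omega$ for any $X\in[\kappa]^\omega$.
\end{thm}

\begin{proof}
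From each class of $[\kappa]^\omega$ modulo finite differences choose a member $R$, with an injective enumeration $\langle r_i:i\in\omega\rangle$, and put $R_n=\{r_i:i\geq n\}$. The sets $R_n$ are all distinct as $R$ and $n$ vary. Give $R_{2n}$ and $R_{2n+1}$ a common color, and allow no other repetitions. If $X$ is in the class of $R$, then $X$ contains both $R_{2n}$ and $R_{2n+1}$ for large $n$.
\end{proof}

\begin{thebibliography}{AGHH86}

\bibitem[AGHH86]{AGHH} B. Alspach, M. Gerson, G. Hahn and P. Hell, On sub-Ramsey numbers, \emph{Ars Combin.} 22 (1986), 199--206.

\bibitem[Bau95]{Bau} J. E. Baumgartner, Ultrafilters on $\omega$, \emph{J. Symbolic Logic} 60 (1995), 624--639.

\bibitem[BCG25]{BCG} E. Balderas, D. Chodounsk\'y and O. Guzm\'an, Shelah ultrafilters, arXiv:2512.08081.

\bibitem[BGM24]{BGM} A. Banerjee, A. Gopaulsingh and Z. Moln\'ar, On the Rainbow Ramsey theorem and the Canonical Ramsey Theorem for pairs without AC, arXiv:2401.02215.

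\bibitem[Bla77]{Bla} A. Blass, Ramsey's theorem in the hierarchy of choice principles, \emph{J. Symbolic Logic} 42 (1977), 387--390.

\bibitem[CH99]{CH} E. Copl\'akov\'a and K. P. Hart, Crowded rational ultrafilters, \emph{Topology Appl.} 97 (1999), 79--84.

\bibitem[CM09]{CM} B. F. Csima and J. R. Mileti, The strength of the rainbow Ramsey theorem, \emph{J. Symbolic Logic} 74 (2009), 1310--1324.

\bibitem[Hew43]{Hew} E. Hewitt, A problem of set-theoretic topology, \emph{Duke Math. J.} 10 (1943), 309--333.

\bibitem[HL71]{HL} J. D. Halpern and A. L\'evy, The Boolean prime ideal theorem does not imply the axiom of choice, in \emph{Axiomatic Set Theory}, Proc. Sympos. Pure Math. 13, Part I, Amer. Math. Soc., 1971, 83--134.

\bibitem[Pal13]{Pal} J. Palumbo, Comparisons of polychromatic and monochromatic Ramsey theory, \emph{J. Symbolic Logic} 78 (2013), 951--968. Our comparisons refer to the preprint, arXiv:1203.1126.

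\bibitem[vD92]{vD1} E. K. van Douwen, Better closed ultrafilters on $\Q$, \emph{Topology Appl.} 47 (1992), 173--177.

\bibitem[vD93]{vD2} E. K. van Douwen, Applications of maximal topologies, \emph{Topology Appl.} 51 (1993), 125--139.

\bibitem[Ven26]{Ven} B. Venkataramani, Ramsey-theoretic finiteness in choiceless set theory: the Gowers collapse, rainbow and canonical separations, arXiv:2607.22196.

\end{thebibliography}

\end{document}
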